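\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Flatness Thresholds]{Sharp Flatness Thresholds for Zero Sets of Harmonic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

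\begin{abstract}
Badger proved that the zero set of a harmonic polynomial of degree $d$ in $\RR^n$ keeps a relative distance $\delta_{n,d}>0$ from all hyperplanes in every ball centered at a singular point. We show that the best constant is comparable to $1/(\sqrt n+\log d)$, uniformly in $n$ and $d$, and that $\pi/(2\delta_{n,d})=\log d-\log\log d+O_n(1)$. Below a fixed multiple of the threshold, flatness improves at an optimal rate that is independent of $d$. We also find the sharp dependence on $d$ in the theorem of Badger, Engelstein and Toro on points of higher order.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how flat the zero set of a harmonic polynomial can look from one of its singular points. The question comes from the two-phase free boundary problem for harmonic measure. Kenig and Toro \cite{KT} showed that the free boundary in that problem is approximated at small scales by zero sets of harmonic polynomials. To pass from the approximating sets back to the boundary, one needs to recognize a regular point by looking at a single scale. Badger \cite{B} found such a test, and used it to prove that the flat points of the free boundary form an open set.

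To state his result, we need some notation. Throughout, $n\geq2$, $B(x,r)$ is a closed ball, $B_r=B(0,r)$, and $\Sigma_h$ is the zero set of $h$. We write points of $\RR^n$ as $x=(x',y)\in\RR^{n-1}\times\RR$. The \emph{local flatness} of a closed set $\Sigma$ at $x\in\Sigma$ and scale $r$ is
\[
\theta_\Sigma(x,r)=\frac1r\min_{L}\HD[\Sigma\cap B(x,r),(x+L)\cap B(x,r)],
\]
where $L$ runs over hyperplanes through the origin and $\HD$ is the Hausdorff distance. For $d\geq 2$, let $\delta_{n,d}$ be the infimum of $\theta_{\Sigma_h}(x,r)$ over all nonconstant harmonic polynomials $h$ on $\RR^n$ of degree at most $d$, all $x$ with $h(x)=0$ and $Dh(x)=0$, and all $r>0$. The main theorem of \cite{B} (Theorem 1.4 there) amounts to the following.
\begin{quotation}\noindent
The number $\delta_{n,d}$ is positive. Furthermore, if $\theta_{\Sigma_h}(x,r)$ is small enough in terms of $n$ and $d$, then $\theta_{\Sigma_h}(x,sr)\leq C_{n,d}\,s$ for $0<s<1$.
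\end{quotation}
The proof is by compactness, and gives no value for either constant. Two examples limit what one can hope for.

\begin{example}[High dimension]\label{cone}
The zero set of $h=(n-1)y^2-|x'|^2$ is the cone $|y|=|x|/\sqrt n$. Hence $\delta_{n,d}\leq\theta_{\Sigma_h}(0,1)\leq 1/\sqrt n$.
\end{example}

\begin{example}[High degree]
There are nonconstant entire functions which are bounded outside a strip. They allow one to hide a singularity in a thin slab, and yield $\delta_{n,d}\leq C/\log d$ (see Proposition \ref{example}).
\end{example}

Our first result says that these are the only two obstructions. It also removes the degree from the decay estimate, and makes that estimate small with the initial flatness.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that
\begin{equation}\label{order}
\frac{c}{\sqrt n+\log d}\leq\delta_{n,d}\leq\frac{C}{\sqrt n+\log d}\quad\text{for all }n\geq2\text{ and }d\geq 2.
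\end{equation}
Moreover, let $h$ be a nonconstant harmonic polynomial on $\RR^n$ of degree at most $d$, let $x\in\Sigma_h$, and let $0<\delta\leq c/(\sqrt n+\log d)$. If $\theta_{\Sigma_h}(x,r)\leq\delta$, then $Dh(x)\neq0$ and
\begin{equation}\label{decay}
\theta_{\Sigma_h}(x,sr)\leq C_n\,s\,\delta\log^2(1/\delta)\quad\text{for all }s\in(0,1),
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

The factor $\log^2(1/\delta)$ is optimal (Example \ref{logsharp}). The theorem extends to arbitrary harmonic functions, with a doubling index in place of the degree (Remark \ref{general}). In a fixed dimension, we can locate the threshold much more precisely.

\begin{theorem}\label{asymp}
For every $n\geq 2$ there is $C_n$ such that
\[
\left|\frac{\pi}{2\delta_{n,d}}-(\log d-\log\log d)\right|\leq C_n\quad\text{for all }d\geq2.
\]
\end{theorem}

In other words, as $\delta\to0$, the least degree of a harmonic polynomial with a singular point of flatness at most $\delta$ is comparable to $\delta^{-1}e^{\pi/(2\delta)}$.

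The strongest earlier extension of Badger's theorem that we know is due to Badger, Engelstein and Toro \cite[Theorem 1.4]{BET}. It treats points of higher order. For closed sets $A,A'$ containing the origin, put
\[
\cD_r[A,A']=\max\Big\{\sup_{a\in A\cap B_r}\dist(a,A'),\ \sup_{a\in A'\cap B_r}\dist(a,A)\Big\}.
\]
Let $\Theta^k_\Sigma(x,r)=r^{-1}\inf_p\cD_r[\Sigma-x,\Sigma_p]$, where $p$ runs over nonconstant harmonic polynomials of degree at most $k$ with $p(0)=0$. It is elementary that $\Theta^k_\Sigma\leq1$ and
\begin{equation}\label{compare}
\Theta^k_\Sigma\leq\Theta^1_\Sigma\leq\theta_\Sigma\leq2\Theta^1_\Sigma,\qquad \Theta^k_\Sigma(x,sr)\leq s^{-1}\Theta^k_\Sigma(x,r)\quad(0<s<1).
\end{equation}
The theorem of \cite{BET} states that if $\Theta^k_{\Sigma_h}(x,r)$ is small enough in terms of $n$, $d$ and $k$, then $h$ vanishes to order at most $k$ at $x$ and $\Theta^k_{\Sigma_h}(x,sr)\leq C_{n,d,k}s^{1/k}$. Again the constants are unspecified. We obtain their sharp dependence on $d$.

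\begin{theorem}\label{higher}
For all $n\geq2$ and $k\geq1$ there are $c_{n,k},C_{n,k}>0$ with the following property. Let $d>k$, let $h$ be a nonconstant harmonic polynomial on $\RR^n$ of degree at most $d$, and let $x\in\Sigma_h$. If $\Theta^k_{\Sigma_h}(x,r)<c_{n,k}/\log d$, then $D^\alpha h(x)\neq0$ for some $|\alpha|\leq k$, and
\[
\Theta^k_{\Sigma_h}(x,sr)\leq C_{n,k}\,s^{1/k}\quad\text{for all }s\in(0,1).
\]
The first conclusion fails for all large $d$ if $c_{n,k}$ is replaced by any number greater than $\pi/2$.
\end{theorem}

Logarithms of the growth rate are familiar from another problem. Nazarov, Polterovich and Sodin \cite{NPS} for $n=2$, and recently Wang \cite{W} for $n\geq3$, proved that a harmonic function with large doubling index $N$ which vanishes at the center of a ball is positive on at least a fraction $c_n(\log N)^{1-n}$ of the ball. This bounds the flatness from below by $c_n(\log d)^{1-n}$ when $h$ has the \emph{same} sign on both sides of the slab containing its zeros. Also close to our subject are the theorems of Logunov and Malinnikova \cite{LM2} and of Lin and Lin \cite{LL}, which bound the growth of solutions having \emph{exactly} a prescribed zero set.

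The common idea of our proofs is as follows. Outside a slab of width $\delta$ containing its zeros, $h$ is controlled by Harnack's inequality. If $h$ is much larger inside the slab, then it must grow doubly exponentially along the slab, and this is impossible unless $\log d\gtrsim1/\delta$. This is the mechanism of Levinson's $\log\log$ theorem. From work on that theorem we borrow axial symmetrization (Logunov \cite{L}) and iteration of the three balls inequality (Logunov and Papazov \cite{LP}, after Carleman and Domar). The usual Harnack and three balls constants are exponential in $n$, so \eqref{order} needs different tools. We use dimension-free estimates in a slab of height $1/\sqrt n$, and an iteration modeled on the Lebeau--Robbiano method for the heat equation \cite{LR}. The constant $\pi/2$ comes from complexifying the axis of symmetry.

The paper is organized as follows. The examples are constructed in \S\ref{SectExamples}, and \S\ref{SectGrowth} collects growth estimates. Theorems \ref{main}, \ref{asymp} and \ref{higher} are proved in \S\ref{SectFlat}, \S\ref{SectAsymp} and \S\ref{SectHigher}, respectively. In \S\ref{SectApprox} we give an application to local set approximation and pose some problems.

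We write $\|u\|_E=\sup_E|u|$. Unless we say otherwise, $c$ and $C$ are positive absolute constants which may change from line to line, and subscripts indicate dependence on parameters.

\section{Nearly Flat Singularities}\label{SectExamples}

Let $\Pi=\{\zeta\in\mathbb{C}:\re\zeta>0,\ |\im\zeta|<\pi\}$. There is a classical entire function $E$, real on the real axis, such that $E$ is bounded outside $\Pi$ and $E(\zeta)-\exp(e^\zeta)$ is bounded in $\Pi$. It is the continuation of the Cauchy integral of $\exp(e^\zeta)$ over $\partial\Pi$; see \cite[Part III, Problems 158--160]{PS}. A function of this kind also underlies the examples in \cite{NPS}. Note that $E$ is bounded on $\{|\im\zeta|\geq\pi/2\}$.

\begin{proposition}\label{example}
For every $k\geq1$ there is $C_k>1$ with the following property. If $R\geq2$ and $d\geq C_kRe^R$, then there is a harmonic polynomial $h$ on $\RR^n$ of degree $d$ such that $D^\alpha h(0)=0$ for all $|\alpha|\leq k$ and $\theta_{\Sigma_h}(0,R)\leq\pi/(2R)$.
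\end{proposition}

\begin{proof}
For large $a>0$, put $U_a(\zeta)=E(\zeta+a)/E(a)$. As $a\to\infty$, the functions $z\mapsto U_a(e^{-a}z)$ converge locally uniformly to $e^z$. Hence their local inverses converge to the logarithm near $1$. Let $P_a$ be the Taylor polynomial of degree $k$ of the local inverse at $1$. Its coefficients are real, and stay bounded as $a\to\infty$. Define
\[
G(\zeta)=\zeta-e^{-a}P_a(U_a(\zeta)).
\]
Then $G(\zeta)=O(\zeta^{k+1})$ at the origin. For large $a$ we have $|U_a|\leq1$ on $\{|\im\zeta|\geq\pi/2\}$, so we can fix $a=a(k)$ such that $|G(\zeta)-\zeta|\leq1$ on this set. Also $\log|G(\zeta)|\leq C_k'e^{|\zeta|}$ for all $\zeta$.

Let $G_d$ be the Taylor polynomial of $G$ of degree $d$ at the origin. Cauchy's estimates on $|\zeta|=R+1$ give
\[
|G(\zeta)-G_d(\zeta)|\leq(R+1)\exp\Big(C_k'e^{R+1}-\frac d{R+1}\Big)<\frac12\quad\text{for }|\zeta|\leq R,
\]
provided that $C_k$ is large. We may assume that $C_k>k$ and, after adding a small real multiple of $\zeta^d$, that $\deg G_d=d$. Set $h(x)=\im G_d(x_1+iy)$. Then $h$ vanishes on $\{y=0\}$, while $|h-y|\leq3/2<\pi/2$ on $B_R\cap\{|y|\geq\pi/2\}$. Thus $\Sigma_h\cap B_R\subset\{|y|<\pi/2\}$, and the proposition follows.
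\end{proof}

\begin{corollary}\label{upper}
For every $k\geq1$ and all $d\geq d_0(k)$, there is a harmonic polynomial $h$ on $\RR^n$ of degree $d$ which vanishes to order greater than $k$ at the origin and satisfies
\[
\Theta^k_{\Sigma_h}(0,1)\leq\theta_{\Sigma_h}(0,1)\leq\frac{\pi/2}{\log d-\log\log d-\log C_k}.
\]
\end{corollary}

\begin{proof}
Take $R=\log d-\log\log d-\log C_k$ and rescale.
\end{proof}

\begin{example}\label{logsharp}
Let $m$ be large and even, let $T_m$ be the Chebyshev polynomial, and put $Q=T_m-T_m(0)$ and $\eps=9^{-m}$. Consider $h=y+\eps\re Q(x_1+iy)$. We have $|Q|,|Q'|\leq3^m$ on $\{|\zeta|\leq1.1\}$. Hence the zeros of $h$ in $B_1$ satisfy $|y|\leq3^{-m}$, and $|Q|\leq3$ when $|x_1|\leq1$ and $|y|\leq3^{-m}$. It follows that $\theta_{\Sigma_h}(0,1)\leq\delta:=6\eps$, which is below the threshold in Theorem \ref{main} for large $m$. On the other hand, $\Sigma_h$ is a cylinder over a plane curve whose curvature at the origin is $\eps|T_m''(0)|=\eps m^2$. Therefore $\theta_{\Sigma_h}(0,s)\geq cs\delta\log^2(1/\delta)$ for all small $s$.
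\end{example}

\section{Growth Estimates for Harmonic Functions}\label{SectGrowth}

We first recall three standard facts. By Chebyshev's inequality, a real polynomial of degree at most $m$ which is bounded by $1$ on $[-1,1]$ is bounded by $(|t|+\sqrt{t^2-1})^m$ at every real $t$ with $|t|\geq1$. Restricting to lines, we see that a polynomial $p$ on $\RR^n$ of degree at most $m$ satisfies
\begin{equation}\label{cheb}
\|p\|_{B(x,R)}\leq(2R/r)^m\|p\|_{B(x,r)}\quad(0<r\leq R).
\end{equation}
Next, let $\Omega$ be a convex open set which contains a ball of radius $\rho$ and has diameter at most $10\rho$. If $u>0$ is harmonic in $\Omega$ and $0<\lambda\leq\rho$, then chaining Harnack's inequality gives
\begin{equation}\label{harnack}
u(x)\leq(2\rho/\lambda)^{C_n}u(z)\quad\text{for all }x,z\in\Omega\text{ at distance at least $\lambda$ from }\partial\Omega.
\end{equation}
Finally, for $\kappa\in(0,1)$ there is $\alpha=\alpha(n,\kappa)\in(0,1)$ such that harmonic functions satisfy the three balls inequality
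\begin{equation}\label{three}
\|u\|_{B(z,r)}\leq C_{n,\kappa}\|u\|_{B(z,\kappa r)}^\alpha\|u\|_{B(z,2r)}^{1-\alpha}.
\end{equation}

\begin{definition}
Let $\kappa\in(0,1)$. A nonempty closed set $S\subset\RR^n$ is \emph{$\kappa$-porous} if every ball $B(x,\sigma)$ contains a point $z$ with $\dist(z,S)\geq2\kappa\sigma$.
\end{definition}

The next lemma is the argument of \cite{LP}, stopped after finitely many steps.

\begin{lemma}\label{levinson}
Given $n$, $\kappa$ and $q>0$, there are $c_*,C_*>0$ with the following property. Let $S$ be $\kappa$-porous, and let $u$ be harmonic near $B_2$ with $\|u\|_{B_2}\leq e^N$, $N\geq2$. Suppose that
\[
|u(x)|\leq\dist(x,S)^{-q}\quad\text{whenever }x\in B_2\text{ and }\dist(x,S)\geq\delta.
\]
If $0<\delta\log N\leq c_*$, then $\|u\|_{B_1}\leq C_*$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $n$, $\kappa$ and $q$. Let $J$ be the least integer with $(1-\alpha)^JN\leq1$, so that $J\leq C\log N$. Put $\sigma_j=\max\{\delta/\kappa,2^{-j}/12\}$, $r_0=1$ and $r_{j+1}=r_j+3\sigma_j$. Then $r_J\leq3/2+3J\delta/\kappa\leq2$ if $c_*$ is small. Given $j<J$ and $x\in B_{r_j}$, choose $z\in B(x,\sigma_j)$ with $\dist(z,S)\geq2\kappa\sigma_j$. Then $|u|\leq(\kappa\sigma_j)^{-q}$ on $B(z,\kappa\sigma_j)$, and $B(z,2\sigma_j)\subset B_{r_{j+1}}$. By \eqref{three}, the numbers $m_j=\log^+\|u\|_{B_{r_j}}$ satisfy $m_j\leq C(1+j)+(1-\alpha)m_{j+1}$. Hence $m_0\leq C\sum_j(1+j)(1-\alpha)^j+1$.
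\end{proof}

The two remaining lemmas replace \eqref{three} when we need constants independent of $n$.

\begin{lemma}\label{interp}
There is an absolute constant $\Lambda\geq e$ such that for all $m\geq1$, $\sigma>0$ and $g\in C^m[-3\sigma,3\sigma]$,
\[
\int_{-3\sigma}^{3\sigma}|g|\leq\Lambda^m\left(\int_{2\sigma}^{3\sigma}|g|+\frac{\sigma^m}{m!}\int_{-3\sigma}^{3\sigma}|g^{(m)}|\right).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma=1$. The Taylor polynomial $P$ of $g$ of degree $m-1$ at $0$ satisfies $\int_{-3}^3|g-P|\leq(3^m/m!)\int_{-3}^3|g^{(m)}|$. By \eqref{cheb}, the primitive $\int_2^yP$ is bounded on $[-3,3]$ by $22^m\int_2^3|P|$. It has at most $m$ intervals of monotonicity, so $\int_{-3}^3|P|\leq2m\,22^m\int_2^3|P|$. Now use the triangle inequality.
\end{proof}

For $0\leq t\leq3/8$ and $0<H\leq1$, define
\[
Z_t=\big\{x'\in\RR^{n-1}:\big||x'|^2-\tfrac58\big|\leq t\big\},\qquad[v]_{t,H}=\max_{x'\in Z_t}\int_{-H}^H|v(x',y)|\,dy.
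\]
Thus $Z_{3/8}=\{1/2\leq|x'|\leq1\}$.

\begin{lemma}\label{vertical}
Let $v$ be harmonic near $B_2$, let $m\geq1$ and let $a>0$. If $H+a\leq1$ and $t':=t+na^2/m+a\leq3/8$, then $[\partial_y^mv]_{t,H}\leq(30m/a)^m[v]_{t',H+a}$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$, since we may apply that case $m$ times with $a/m$ in place of $a$. Assume that $[v]_{t',H+a}\leq1$. Given a measurable function $g$ with $|g|\leq1$, put
\[
V(x',y)=\frac12\int_{-H}^H\big(v(x',\eta+y)-v(x',\eta-y)\big)g(\eta)\,d\eta.
\]
On $Z_{t'}\times[0,a]$, the function $V$ is harmonic, $|V|\leq1$, and $V(x',0)=0$. Let $\tau=na^2+a$ and $\phi(x')=\tau^{-3}\big(\big||x'|^2-\frac58\big|-t\big)_+^3$. Then $\phi$ is $C^2$, $\phi=0$ on $Z_t$, and $\phi=1$ on $\partial Z_{t'}$. Moreover,
\[
\Delta\phi\leq 24/\tau^2+6n/\tau\leq30/a^2\quad\text{on }Z_{t'}.
\]
Hence $\phi(x')+15y(2a-y)/a^2$ is superharmonic in $Z_{t'}\times[0,a]$. It dominates $|V|$ on the boundary, and therefore inside. For $x'\in Z_t$, we conclude that
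\[
\left|\int_{-H}^H\partial_yv(x',\eta)g(\eta)\,d\eta\right|=|\partial_yV(x',0)|\leq30/a.
\]
Take the supremum over $g$.
\end{proof}

\section{Local Flatness in High Degree and High Dimension}\label{SectFlat}

We begin with a special class of functions, to which the general case will be reduced.

\begin{definition}
A function $u(x',y)$ is \emph{symmetric} if it depends only on $|x'|$ and $y$, and is either even or odd in $y$.
\end{definition}

We will use the following observation twice. If $u$ is harmonic and odd in $y$, then $w=u/y$ is real analytic, even in $y$, and satisfies $\Delta w+(2/y)\partial_yw=0$. Hence
\begin{equation}\label{lift}
(x',Y)\mapsto w(x',|Y|),\quad Y\in\RR^3,\quad\text{is harmonic in $n+2$ variables.}
\end{equation}

\begin{proposition}\label{axial}
There is an absolute constant $c_0>0$ with the following property. Let $u$ be symmetric and harmonic near $B_2$, and positive on $B_2\cap\{y>\delta\}$. Suppose that $\|u\|_{B_2}\leq e^N\|u\|_{B_{1/4}}$, where $N\geq2$. If $0<\delta(\sqrt n+\log N)\leq c_0$, then $u(0)$ and $\partial_yu(0)$ are not both zero.
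\end{proposition}

\begin{proof}
Suppose that $u(0)=\partial_yu(0)=0$. Put $b=1/(8\sqrt n)$, and note that $\delta/b\leq8c_0$ is as small as we please. Let $\psi=1$ if $u$ is even, and $\psi=y/b$ if $u$ is odd. The function $w=u/\psi$ is even in $y$, is positive for $|y|>\delta$, and vanishes at the origin. Either directly or by \eqref{lift}, it obeys the strong maximum principle and Harnack's inequality. So we may normalize $u$ by
\begin{equation}\label{normal}
\min_{B_{1/2}}w=-1.
\end{equation}
Harnack's inequality for $w+1$ gives $|w|\leq3\cdot2^n$ on $B_{1/4}$. Hence
\begin{equation}\label{apriori}
\|u\|_{B_2}\leq e^{N'},\qquad N'=N+Cn.
\end{equation}
We will contradict \eqref{normal} in three steps.

\emph{Step 1: a bound outside the slab.} We claim that
\begin{equation}\label{outside}
\int_{2\sigma\leq|y|\leq b/2}|u(x',y)|\,dy\leq\frac{Cb^2}\sigma\quad\text{for all }x'\in Z_{3/8}\text{ and }\sigma\geq\delta.
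\end{equation}
By orthogonality of spherical harmonics, $\int_{B_{1/2}}u\psi=0$. Since $u\psi\geq-\psi^2$ on this ball,
\[
\int_{B_{1/2}}|u\psi|\leq2\int_{B_{1/2}}\psi^2\leq32|B_{1/2}|.
\]
Let $\omega_n$ be the volume of the unit ball of $\RR^n$, and recall that $\omega_{n-1}/\omega_n\geq c\sqrt n$. The cylinder $\{|x'|^2\leq1/4-b^2,\ |y|\leq b\}$ lies in $B_{1/2}$, and fills a fraction $4b(\omega_{n-1}/\omega_n)(1-4b^2)^{(n-1)/2}\geq c$ of it. Thus there is $x_0'$ with $|x_0'|\leq1/2$ and $\int_{-b}^b|u\psi|(x_0',y)\,dy\leq Cb$.

Put $\xi=\pi/(b-\delta)\leq2\pi/b$. For $\rho=|x'|\leq1$, define
\[
\Phi(\rho)=\int_\delta^bu(x',y)\sin\big(\xi(y-\delta)\big)\,dy>0.
\]
The sine is at most $2\pi\psi$, so $\Phi(|x_0'|)\leq Cb$. Integrating by parts twice,
\[
\Delta_{x'}\Phi=\xi^2\Phi-\xi\big(u(x',\delta)+u(x',b)\big)\leq\xi^2\Phi.
\]
Let $I(\rho)=\sum_ja_j\rho^{2j}$, where $a_0=1$ and $a_{j+1}=\xi^2a_j/((2j+2)(2j+n-1))$. Then $\Delta_{x'}I=\xi^2I$ and $1\leq I\leq\exp(\xi^2/(2n-2))\leq C$ on $[0,1]$. The function $\rho^{n-2}(\Phi'I-\Phi I')$ vanishes at $0$, and its derivative is $\rho^{n-2}(I\Delta_{x'}\Phi-\Phi\Delta_{x'}I)\leq0$. Hence $\Phi/I$ is nonincreasing, and $\Phi\leq Cb$ on $[1/2,1]$. Since $\sin(\xi(y-\delta))\geq2\sigma/b$ for $2\sigma\leq y\leq b/2$, and $|u|$ is even in $y$, we obtain \eqref{outside}.

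\emph{Step 2: a bound inside the slab.} Let $M(t)=b^{-1}[u]_{t,b/2}$ and $K=30e\Lambda^3$. Suppose that $\delta\leq\sigma\leq b/(4K)$ and $t'=t+nK^2\sigma^2/m+K\sigma\leq3/8$. Lemma \ref{vertical} with $a=K\sigma$ and the bound $m^m\leq e^mm!$ give
\[
\frac{\sigma^m}{m!}[\partial_y^mu]_{t,3\sigma}\leq\Big(\frac{30e}K\Big)^m[u]_{t',(K+3)\sigma}\leq\Lambda^{-3m}\,bM(t').
\]
Combining this with Lemma \ref{interp} and \eqref{outside}, we get
\begin{equation}\label{recursion}
M(t)\leq C\Lambda^m\,b/\sigma+\Lambda^{-2m}M(t').
\end{equation}
Let $J$ be the least integer with $2^J\geq N'$. Starting from $t_0=1/32$, apply \eqref{recursion} for $j=0,\dots,J-1$ with
\[
t=t_j,\qquad t'=t_{j+1},\qquad m=2^j,\qquad\sigma=\max\{\delta,\,2^{-j}b/(4K)\}.
\]
This is allowed if $c_0$ is small, because $J\leq C(\sqrt n+\log N)$ and so
\[
t_J\leq\frac1{32}+\frac{nb^2}8+\frac b2+KJ\delta\leq\frac38.
\]
Using \eqref{apriori} at the last step, we find that
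\[
M(1/32)\leq C\sum_{j\geq0}2^j\Lambda^{2^j-2(2^j-1)}+\Lambda^{-2(2^J-1)}e^{N'}\leq C.
\]

\emph{Step 3: conclusion.} Apply Lemma \ref{vertical} with $t=0$ and $H=a=b/4$. Since $na^2+a\leq1/32$, we get $[\partial_y^mu]_{0,b/4}\leq Cb^{1-m}$ for $0\leq m\leq3$. Therefore $|\partial_y^mu|\leq Cb^{-m}$ on $Z_0\times[-b/4,b/4]$ for $0\leq m\leq2$. It follows that $|\partial_yw|\leq C/b$ on the same set; in the odd case, use $w(x',y)=b\int_0^1(\partial_yu)(x',sy)\,ds$. Because $w\geq0$ for $|y|\geq\delta$, we conclude that $w\geq-C\delta/b\geq-1/2$ on the boundary of the cylinder $\{|x'|^2\leq5/8,\ |y|\leq1\}$. By the maximum principle, $w\geq-1/2$ on $B_{1/2}$. This contradicts \eqref{normal}.
\end{proof}

Now suppose that a harmonic function $h$ has no zeros in $B_R\cap\{|y|>\delta\}$, where $\delta<R$. Let $\epsilon_\pm$ be the sign of $h$ on the cap $B_R\cap\{\pm y>\delta\}$. The \emph{symmetrization} of $h$ is
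\[
u(x',y)=\frac12\int_{O(n-1)}\big(\epsilon_+h(Tx',y)+\epsilon_-h(Tx',-y)\big)\,dT,
\]
where $dT$ is the Haar probability measure. It is harmonic, symmetric, and positive on the upper cap. If $\epsilon_+=\epsilon_-$, then $u$ is even and $|u(0)|=|h(0)|$. Otherwise $u$ is odd and $|\partial_yu(0)|=|\partial_yh(0)|$.

\begin{corollary}\label{signs}
There is an absolute constant $c_1>0$ with the following property. Let $h$ be a harmonic polynomial of degree at most $d$, $d\geq2$, with no zeros in $B_2\cap\{|y|>\delta\}$. Assume that $0<\delta(\sqrt n+\log d)\leq c_1$. If $h$ has the same sign on the two caps, then $h(0)\neq0$. If it has opposite signs, then $\partial_yh(0)\neq0$.
\end{corollary}

\begin{proof}
The symmetrization $u$ is a polynomial of degree at most $d$, so $\|u\|_{B_2}\leq16^d\|u\|_{B_{1/4}}$ by \eqref{cheb}. Apply Proposition \ref{axial} with $N=3d$.
\end{proof}

We are ready to prove the first theorem.

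\begin{proof}[Proof of Theorem \ref{main}]
The upper bound in \eqref{order} follows from Example \ref{cone} and Corollary \ref{upper} with $k=1$. The lower bound follows from the second part of the theorem, to which we turn. After a similarity, we may assume that $x=0$, $r=4$, and
\[
\Sigma_h\cap B_4\subset\{|y|\leq\eta\},\qquad\eta=4\delta.
\]
Since $h(0)=0$, Corollary \ref{signs} shows that $h$ has opposite signs on the two caps. Say $h>0$ on the upper one. For $|x_0'|\leq1$ and $|y_0|\leq3\eta$, apply the corollary to $h((x_0',y_0)+\cdot\,)$, with $4\eta$ in place of $\delta$. We find that $\partial_yh(x_0',y_0)\neq0$. In view of the signs of $h$,
\begin{equation}\label{monotone}
\partial_yh>0\quad\text{on }\{|x'|\leq1,\ |y|\leq3\eta\}.
\end{equation}
In particular $Dh(0)\neq0$, and the part of $\Sigma_h\cap B_4$ over $\{|x'|\leq1\}$ is a smooth graph $y=\gamma(x')$. To prove \eqref{decay} we will estimate $D^2\gamma$. For the rest of the proof, constants may depend on $n$.

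Normalize $h$ so that $h(0,1/2)-h(0,-1/2)=1$. By \eqref{harnack}, there is $q=q(n)$ such that $|h|\leq C|y|^{-q}$ for $|x'|\leq1$ and $2\eta\leq|y|\leq1$. By \eqref{monotone}, the same bound holds for $0<|y|<2\eta$. Thus a rescaled Lemma \ref{levinson} applies, with $S=\{y=0\}$ and an arbitrarily thin excluded layer. It gives $\|h\|_{B_{1/2}}\leq C$.

Fix $|y_0|\leq\eta$, and let $g(x',y)=h(x',y_0+y)-h(x',y_0-y)$. Then $g>0$ for $|x'|\leq1$ and $0<y\leq1$. This follows from \eqref{monotone} if $y\leq2\eta$, and from the signs of $h$ otherwise. Also $g(0,1/2)\geq c$, by Harnack's inequality in the caps. By \eqref{lift} we may apply Harnack's inequality to $g/y$, and we obtain
\begin{equation}\label{hopf}
\partial_yh(x',y_0)\geq c\quad\text{for }|x'|\leq1/4.
\end{equation}

Next let $F=h(\cdot,y_0)$. Since $h$ vanishes on the graph and $|\gamma|\leq\eta$, we have $|F|\leq C\eta$ for $|x'|\leq1/4$. By the Cauchy estimates for harmonic functions, there is $s_n\in(0,1/8)$ such that, for every $m$, the Taylor polynomial $P$ of $F$ of degree $m$ at $0$ satisfies $\|F-P\|_{C^2(|x'|\leq2s_n)}\leq Ce^{-m}$. Take $m=\lceil\log(1/\eta)\rceil$, so that $|P|\leq C\eta$ for $|x'|\leq2s_n$. Bernstein's inequality states that $|Q'(0)|\leq m\|Q\|_{[-1,1]}$ for polynomials $Q$ of degree at most $m$. Applying it twice along segments, we get
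\[
|DF|\leq Cm\eta\quad\text{and}\quad|D^2F|\leq Cm^2\eta\quad\text{for }|x'|\leq s_n,
\]
uniformly in $y_0$. Now differentiate the identity $h(x',\gamma(x'))=0$:
\[
h_i+h_y\gamma_i=0,\qquad h_{ij}+h_{iy}\gamma_j+h_{jy}\gamma_i+h_{yy}\gamma_i\gamma_j+h_y\gamma_{ij}=0.
\]
With \eqref{hopf}, this yields $|D\gamma|\leq Cm\eta$ and then $|D^2\gamma|\leq Cm^2\eta$ for $|x'|\leq s_n$. Comparing the graph with its tangent plane at the origin proves \eqref{decay} when $4s\leq s_n$. For larger $s$, \eqref{decay} follows from \eqref{compare}.
\end{proof}

\begin{remark}\label{general}
The degree was used only to check the growth hypothesis of Proposition \ref{axial}. Suppose instead that $h$ is any nonzero harmonic function near $B_4$ with $h(0)=0$ and $\|h\|_{B_4}\leq e^N\|h\|_{B_1}$, $N\geq2$, whose zeros lie in the slab $|y|\leq\eta$. By Harnack's inequality, each symmetrization used above has $u(0,1/4)\geq c^n\|h\|_{B((0,1),1/2)}$. Log-convexity of the $L^2$ means of $h$ on balls centered at $(0,1)$, with radii $1/2$, $5/2$ and $3$, gives $\|h\|_{B_4}\leq e^{C(N+n)}\|h\|_{B((0,1),1/2)}$. Here $c$ and $C$ are absolute. Hence the second part of Theorem \ref{main} holds for $h$, with $N$ in place of $d$.
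\end{remark}

\section{Asymptotics of the Flatness Threshold}\label{SectAsymp}

We now show that the degree in Proposition \ref{example} is optimal up to a constant factor.

\begin{proposition}\label{degree}
For every $n\geq2$ there is $c_n>0$ with the following property. Let $h$ be a nonconstant harmonic polynomial of degree at most $d$ with $h(0)=0$ and $Dh(0)=0$. If $\Sigma_h\cap B_R\subset\{|y|\leq\pi/2\}$, then $d\geq c_nRe^R$.
\end{proposition}

\begin{proof}
In this proof, constants depend on $n$. Put $\eps=d/(Re^R)$. We may assume that $\eps\leq1$ and that $R$ is large. Let $u$ be the symmetrization of $h$, normalized by $u(0,3)=1$. Then $u(0)=\partial_yu(0)=0$. We study the polynomial $f(z)=u(0,z)$ of the complex variable $z=a+it$. It has real coefficients, and is even or odd.

\emph{Step 1: a bound outside the strip.} We claim that for $0<\lambda\leq1$,
\begin{equation}\label{offstrip}
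\log|f(z)|\leq C\log\frac{2+|z|}\lambda\quad\text{whenever }|z|\leq R-1\text{ and }|a|\geq\frac\pi2+\lambda.
\end{equation}
We may assume $a>0$. Let $\Omega=\{|x|<\min(R,|z|+10),\ y>\pi/2\}$. The disk $\{(x',a):|x'|\leq|t|\}$ lies in $\Omega$, at distance at least $\lambda$ from $\partial\Omega$. By \eqref{harnack} and interior estimates, $u$ and its derivatives of order at most $n$ are bounded on this disk by $((2+|z|)/\lambda)^C$. The polynomial $W(x',s)=u(x',a+is)$ solves the wave equation $\partial_s^2W=\Delta_{x'}W$, with Cauchy data $u(\cdot,a)$ and $i\partial_yu(\cdot,a)$. The classical solution formulas \cite[\S2.4]{E} bound $f(z)=W(0,t)$ by $C(1+|t|)^n$ times the maximum of those derivatives on the disk. This proves \eqref{offstrip}.

\emph{Step 2: a global bound.} On the circle $z=(R-1)e^{i\varphi}$, the symmetries of $f$ give $|f|^2=P(\cos^2\varphi)$ for a real polynomial $P$ of degree at most $d/2$. By \eqref{offstrip}, $|P|\leq R^C$ on $[\beta^2,1]$, where $\beta=2/(R-1)$. By Chebyshev's inequality, $|P|\leq R^C((1+\beta)/(1-\beta))^{d/2}$ on $[0,1]$. Since $d/R=\eps e^R$, the maximum principle gives
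\begin{equation}\label{global}
\log|f(z)|\leq C\log R+C\eps e^R\quad\text{for }|z|\leq R-1.
\end{equation}

\emph{Step 3: a bound inside the strip.} Let $\mu=1-1/R$, and consider the rectangle $|a|<\pi/(2\mu)$, $|t|<R-2$. It lies in the disk $|z|\leq R-1$. On its vertical sides, $\log|f|\leq C\log R$ by \eqref{offstrip}. The function
\[
\frac2\pi\sum_\pm\arctan\frac{\cos\mu a}{\sinh\big(\mu(R-2\pm t)\big)}
\]
is bounded, positive and harmonic in the rectangle, with boundary values at least $1$ on the open horizontal sides. Since $\log|f|$ is subharmonic, \eqref{global} implies
\begin{equation}\label{ends}
\log|f(z)|\leq C\log R+C\eps e^R\cos\mu a\quad\text{for }|t|=R-3,\ |a|\leq\pi/(2\mu).
\end{equation}

To remove the term $\log R$, we compare $\log|f|$ with the harmonic function
\[
V=C_1\eps\cosh(\mu t)\cos(\mu a)+C_2(5+t^2-a^2)
\]
on the region $G=\{|t|\leq R-3,\ |a|\leq\pi/2+e^{-|t|}/4\}$. Note that $5+t^2-a^2\geq1+t^2$ on $G$. On the two ends of $G$, we have $|a|\leq\pi/(2\mu)$ and $\cosh\mu t\geq ce^R$. So $V\geq\log|f|$ there by \eqref{ends}, if $C_1$ and $C_2$ are large. On the curved sides, $\cosh(\mu t)\cos(\mu a)\geq-1$, and $\log|f|\leq C(1+|t|)$ by \eqref{offstrip}. After increasing $C_2$, we have $V\geq\log|f|$ on $\partial G$, and hence on $G$. Outside $G$ we use \eqref{offstrip} with $\lambda=e^{-|t|}/4$. The result is that
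\begin{equation}\label{local}
\log|f(z)|\leq C_3(\eps e^L+L^2)\quad\text{whenever }|z|\leq L\text{ and }1\leq L\leq R-3.
\end{equation}

\emph{Step 4: conclusion.} The average of $f(y+ix'\cdot\nu)$ over unit vectors $\nu\in\RR^{n-1}$ equals $u(x',y)$. Indeed, both are harmonic polynomials of the form $\sum_jf_j(y)|x'|^{2j}$ with $f_0=f$, and Laplace's equation determines $f_{j+1}$ from $f_j$. Thus \eqref{local} also bounds $\log\|u\|_{B_L}$.

We may assume $C_3\geq1$. Fix $L=L(n)\geq24$ so large that
\[
\frac\pi L\big(\sqrt n+\log(2C_3L^2)\big)\leq c_0.
\]
Since $R$ is large, $L\leq R-3$. Also $\|u\|_{B_{L/8}}\geq u(0,3)=1$. If $\eps\leq e^{-L}$, then Proposition \ref{axial} applies to $u(Lx/2)$ with $\delta=\pi/L$ and $N=2C_3L^2$. This contradicts $u(0)=\partial_yu(0)=0$. Therefore $\eps>e^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Corollary \ref{upper} gives $\pi/(2\delta_{n,d})\geq\log d-\log\log d-C$. Conversely, let $x$ be a singular point of $\Sigma_h$, where $\deg h\leq d$, and let $r>0$. By Theorem \ref{main}, the number $R=\pi/(2\theta_{\Sigma_h}(x,r))$ is finite. After a similarity taking $B(x,r)$ to $B_R$, Proposition \ref{degree} gives $Re^R\leq d/c_n$. If $R\geq\frac12\log d$, it follows that $R\leq\log d-\log\log d+C_n$. If $R<\frac12\log d$, the same bound is immediate.
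\end{proof}

\section{Points of Higher Order}\label{SectHigher}

In this section the slab is replaced by a neighborhood of $\Sigma_p$, where $p$ is a harmonic polynomial of degree at most $k$. Constants may now depend on $n$ and $k$. If $g$ is a harmonic polynomial of degree at most $k$ and $g(z)=0$, then Harnack's inequality gives $\|g\|_{B(z,r/2)}\leq C\max_{B(z,r)}g$. Hence, by \eqref{cheb},
\begin{equation}\label{rise}
\max_{B(z,r)}g\geq c(r/R)^k\|g\|_{B(z,R)}\quad(0<r\leq R).
\end{equation}
We need a substitute for \eqref{harnack} in the complement of $\Sigma_p$. We follow Lin and Lin \cite{LL} in using Harnack chains along which $|p|$ increases geometrically.

\begin{lemma}\label{chain}
There are $\kappa\in(0,1/4)$ and $q>0$, depending only on $n$ and $k$, with the following property. Let $p$ be a nonconstant harmonic polynomial of degree at most $k$. Then $\Sigma_p$ is $\kappa$-porous. Moreover, if $0<\rho=\dist(x,\Sigma_p)\leq\tau$, then there is $z\in B(x,\tau)$ with $\dist(z,\Sigma_p)\geq2\kappa\tau$ such that
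\[
|u(x)|\leq(2\tau/\rho)^q|u(z)|
\]
for every harmonic function $u$ on $B(x,\tau)$ whose zeros there are at distance less than $\kappa\rho$ from $\Sigma_p$.
\end{lemma}

\begin{proof}
Assume that $p(x)>0$. Put $x_0=x$ and $\rho_i=\dist(x_i,\Sigma_p)$, and let $x_{i+1}$ maximize $p$ on $B(x_i,\rho_i/4)$. The ball $B(x_i,\rho_i)$ contains a zero of $p$. So \eqref{rise}, applied to $p-p(x_i)$, gives $p(x_{i+1})\geq(1+c)p(x_i)$.

Fix $m\geq0$, and let $\ell_m=\rho_0+\dots+\rho_m$ and $M=\|p\|_{B(x_m,2\ell_m)}$. For $i\leq m$ we have $B(x_m,2\ell_m)\subset B(x_i,3\ell_m)$. By \eqref{cheb} and Harnack's inequality in $B(x_i,\rho_i)$, we get $(\rho_i/\ell_m)^kM\leq Cp(x_i)$. The gradient estimate gives $p(x_m)\leq CM\rho_m/\ell_m$. Therefore
\[
(\rho_i/\ell_m)^k\leq C(1+c)^{i-m}\rho_m/\ell_m.
\]
Taking $k$th roots and summing over $i\leq m$, we find $\kappa\in(0,1/4)$ such that $\rho_m\geq2\kappa\ell_m$ for all $m$. In particular, $\ell_{m-1}\leq(1-2\kappa)\ell_m$.

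Let $m$ be the first index with $\ell_m\geq\tau$, and put $z=x_m$. Then $m\leq C\log(2\tau/\rho)$, $z\in B(x,\tau)$, and $\rho_m\geq2\kappa\tau$. For $i<m$, the ball $B(x_i,\rho_i/2)$ lies in $B(x,\tau)$, at distance at least $\rho_i/2\geq\kappa\rho$ from $\Sigma_p$. Hence $u$ has no zeros in it, and $|u(x_i)|\leq C|u(x_{i+1})|$. This proves the inequality. The existence of $z$ also gives porosity, since the complement of $\Sigma_p$ is dense and we may take $z=x$ when $\rho>\tau$.
\end{proof}

We will also use a division theorem of Logunov and Malinnikova \cite[Theorem 1.1]{LM1}: \emph{if $u$ and $p$ are harmonic in a domain and $\Sigma_u\subset\Sigma_p$ there, then $p=gu$ for a real analytic function $g$.}

\begin{proof}[Proof of Theorem \ref{higher}]
The last assertion follows from Corollary \ref{upper}. Suppose that the rest is false. Then, after translating and dilating, for each $j\geq1$ there is a nonconstant harmonic polynomial $h_j$ of degree at most $d_j$, $d_j>k$, with $h_j(0)=0$ and
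\[
\Theta^k_{\Sigma_{h_j}}(0,1)<\delta_j:=\frac1{j\log d_j},
\]
such that either $h_j$ vanishes to order greater than $k$ at $0$, or $\Theta^k_{\Sigma_{h_j}}(0,s_j)>js_j^{1/k}$ for some $s_j\in(0,1)$. Choose harmonic polynomials $p_j$ of degree at most $k$ with $p_j(0)=0$, $\|p_j\|_{B_1}=1$ and $\cD_1[\Sigma_{h_j},\Sigma_{p_j}]<\delta_j$. Passing to a subsequence, we may assume that $p_j\to p$. The limit is nonconstant and changes sign near each of its zeros, so $\dist(\cdot,\Sigma_{p_j})\to\dist(\cdot,\Sigma_p)$ locally uniformly. From now on $j$ is large, and constants may depend on the sequence, but not on $j$.

The set $\interior B_1\setminus\Sigma_p$ is semialgebraic, so it has finitely many components. Let $U_1,\dots,U_l$ be those whose closures contain the origin. Choose $\tau\in(0,1/4)$ so that the other components miss $B_{2\tau}$. Fix points $z_i\in U_i$, and normalize $h_j$ by $\max_i|h_j(z_i)|=1$. Each compact subset of $U_i$ is eventually free of zeros of $h_j$. By Harnack's inequality, the sequence $(h_j)$ is locally bounded in $\bigcup_iU_i$. In particular it is bounded on a fixed ball, so $\|h_j\|_{B_1}\leq e^{Cd_j}$ by \eqref{cheb}.

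Let $x\in B_\tau$, and suppose that $\rho=\dist(x,\Sigma_{p_j})\geq\delta_j/\kappa$. Note that $\rho\leq\tau$, since $p_j(0)=0$. Apply Lemma \ref{chain} to $p_j$ and $h_j$. The resulting point $z$ lies in $B_{2\tau}\cap\{\dist(\cdot,\Sigma_p)\geq\kappa\tau\}$, which is a fixed compact subset of $\bigcup_iU_i$. Hence $|h_j(x)|\leq C\rho^{-q}$. Since $\delta_j\log(Cd_j)\to0$, a rescaled Lemma \ref{levinson} gives
\begin{equation}\label{bounded}
\|h_j\|_{B_{\tau/2}}\leq C.
\end{equation}
Thus a subsequence converges locally uniformly on the connected open set $U=\interior B_{\tau/2}\cup\bigcup_iU_i$ to a harmonic function $u$. By our normalization, $u\not\equiv0$. On each $U_i$ the function $u$ does not change sign, so it has no zeros there. Therefore $\Sigma_u\subset\Sigma_p$ in $U$. By the division theorem, $u$ vanishes to order at most $k$ at the origin.

Let $P_j$ be the Taylor polynomial of $h_j$ of degree $k$ at the origin. We have just shown that $\|P_j\|_{B_1}\geq c$, which excludes the first alternative. By \eqref{bounded}, $|h_j-P_j|\leq Cs^{k+1}$ on $B_{2s}$ for $s\leq\tau/8$. Let $z\in B_s$ be a zero of $h_j$ or of $P_j$, so that $|P_j(z)|\leq Cs^{k+1}$. Since $P_j(0)=0$, we have $\|P_j-P_j(z)\|_{B(z,2)}\geq c$. By \eqref{rise}, for $\rho\leq s$ the polynomial $P_j-P_j(z)$ takes a value above $c\rho^k$ and a value below $-c\rho^k$ in $B(z,\rho)$. Take $\rho=C's^{1+1/k}$ with $C'$ large; this is at most $s$ when $s$ is below some $s_0>0$. Then both $P_j$ and $h_j$ change sign in $B(z,\rho)$. Hence
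\[
\Theta^k_{\Sigma_{h_j}}(0,s)\leq s^{-1}\cD_s[\Sigma_{h_j},\Sigma_{P_j}]\leq C's^{1/k}\quad\text{for }s\leq s_0.
\]
Since $\Theta^k\leq1$, such a bound holds for all $s\in(0,1)$, with a constant independent of $j$. This excludes the second alternative, and completes the proof.
\end{proof}

\section{Sets Approximated by Zero Sets of High Degree}\label{SectApprox}

Badger's theorem enters the free boundary problem through \cite[Lemma 5.9]{B}. That lemma says that a set which is close to zero sets of harmonic polynomials at all scales, and is flat at one scale, remains flat. Theorem \ref{main} makes this quantitative. In particular, in a fixed dimension and for large $d$, approximation errors of order $1/(\log d\,(\log\log d)^2)$ are admissible.

\begin{corollary}
There are an absolute constant $c>0$ and constants $c_n>0$ with the following property. Let $d\geq2$, $0<\tau\leq c/(\sqrt n+\log d)$ and $\eps=c_n\tau/\log^2(1/\tau)$. Let $A\subset\RR^n$ be closed and let $x\in A$. If $\Theta^1_A(x,r)\leq\eps$ and $\Theta^d_A(x,\rho)<\eps$ for all $\rho\leq r$, then $\Theta^1_A(x,\rho)\leq\tau$ for all $\rho\leq r$.
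\end{corollary}

\begin{proof}
Assume that $x=0$. Closed sets containing the origin satisfy
\begin{equation}\label{triangle}
\cD_\rho[A,A'']\leq\cD_{2\rho}[A,A']+\cD_{2\rho}[A',A''].
\end{equation}
Suppose that $\Theta^1_A(0,\rho)\leq\tau$ for some $\rho\leq r$. Choose $h$ of degree at most $d$ with $h(0)=0$ and $\cD_\rho[A,\Sigma_h]<\eps\rho$. Then $\theta_{\Sigma_h}(0,\rho/2)\leq8\tau$, by \eqref{triangle} and \eqref{compare}. By \eqref{decay} and \eqref{triangle},
\[
\Theta^1_A(0,s\rho)\leq\eps/s+C_n's\tau\log^2(1/\tau)\quad\text{for }0<s<1/4,
\]
where we may assume $C_n'\geq 1$. With $s=1/(2C_n'\log^2(1/\tau))$ and $\eps=s\tau/2$, the right side equals $\tau$. By \eqref{compare}, $\Theta^1_A(0,\rho)\leq\tau$ for $sr\leq\rho\leq r$. The corollary follows by induction.
\end{proof}

We close with three questions that our arguments leave open.

\begin{problem}
Is the optimal threshold in Theorem \ref{higher} asymptotic to $\pi/(2\log d)$ when $k\geq2$? The proof of Theorem \ref{asymp} relies on axial symmetry, which is not available near the singular set of $\Sigma_p$.
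\end{problem}

\begin{problem}
For fixed $d$, does $\sqrt n\,\delta_{n,d}$ converge as $n\to\infty$, and if so, to what limit?
\end{problem}

\begin{problem}
How does the best constant $C_n$ in \eqref{decay} grow with $n$?
\end{problem}

\end{document}
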